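# The exact range of validity of the chi-square p-value for the generalized edge-count test

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized edge-count test compares two samples through a similarity graph, and its p-value is read from the $\chi^2_2$ distribution. Existing limit theorems for this test control the absolute error, which says little about small p-values. We give a necessary and sufficient condition for the relative error to vanish: the value of the statistic must be of smaller order than an explicit threshold $\tau_G$. Sufficiency holds on every graph, sparse or dense. Necessity holds on nondegenerate graphs, apart from two exceptional sampling proportions and the case where the threshold is extremely large.

## 1. Introduction

Consider two independent samples of sizes $m$ and $n$, and the hypothesis that they have a common distribution. Graph-based tests, which go back to Friedman and Rafsky (1979), need only a notion of similarity between observations. They therefore apply to high-dimensional and non-Euclidean data. When many such tests are run at once, the p-values that matter are very small. These are expensive to obtain by permutation, so one needs to know when an analytic approximation can be trusted.

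### 1.1. A review of the generalized edge-count test

Pool the $N=m+n$ observations, and let $G$ be the edge set of a simple undirected graph built without using the sample labels. A common choice is the $K$-MST, the union of $K$ successive minimum spanning trees. We condition on the pooled data, so $G$ is fixed. Under the permutation null distribution $\mathsf P_{\rm P}$, the first sample is a uniformly chosen set of $m$ nodes.

Let $R_j$ count the edges within sample $j$. The statistic of Chen and Friedman (2017) can be written as
$$S=Z_w^2+Z_{\rm diff}^2$$
(Chu and Chen, 2019). Here $Z_w$ and $Z_{\rm diff}$ are the standardized versions, under $\mathsf P_{\rm P}$, of $R_w=\{(n-1)R_1+(m-1)R_2\}/(N-2)$ and $R_1-R_2$. We assume that both variances are positive. When $S=t$, the reported p-value is $e^{-t/2}$.

### 1.2. Limitations of existing theorems

Let $d_i$ be the degree of node $i$. Put $\bar d=2|G|/N$, $\tilde d_i=d_i-\bar d$ and $V_G=\sum_i\tilde d_i^2$, and let $N_{sq}$ be the number of 4-cycles. The *usual limit regime* is $N\to\infty$ with $m/N\to r\in(0,1)$. In this regime, Theorem 1 of Zhu and Chen (2021) gives $S\to\chi^2_2$ in distribution under the following conditions.

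- **C.1** $\sum_i d_i^2=o(|G|^{3/2})$ and $N_{sq}=o(|G|^2)$.
- **C.2** $\sum_i|\tilde d_i|^3=o(V_G^{3/2})$, $\sum_i\tilde d_i^3=o(V_G|G|^{1/2})$, and $\sum_i\sum_{j\ne k}\tilde d_j\tilde d_k=o(|G|V_G)$, where $j,k$ run over the neighbors of $i$.

For independent labels, exact criteria for asymptotic normality of edge counts are given by Bhattacharya, Diaconis and Mukherjee (2017), Bhattacharya et al. (2022) and Athreya et al. (2026). Chen (2026) treats the $\chi^2_2$ limit and power on nearest-neighbor graphs. These limit theorems concern fixed levels.

Relative errors are studied by Liu, Shao and Xu (2026) for double-index permutation statistics, and by Fang, Luo and Shao (2019) for sums of local statistics. Both give sufficient conditions for a one-dimensional normal approximation. Neither identifies, for a given graph, where the approximation stops working.

### 1.3. Our contribution

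We locate that point for $S$, and obtain a strengthening of the theorem of Zhu and Chen as a special case. The main difficulty is necessity. The tail of $S$ averages over all directions in the plane of $(Z_w,Z_{\rm diff})$, so an excess in one direction could offset a deficit in another. We classify the limits of the normalized Laplace transform at the critical scale and show that exact compensation is impossible.

The general viewpoint is that of mod-Gaussian convergence (Féray, Méliot and Nikeghbali, 2013). We also use the coupling of Hájek (1960), the characteristic function method of Tikhomirov (1980), and a Poincaré inequality of Eldan, Koehler and Zeitouni (2022).

Section 2 states the results and Section 3 discusses the conditions. Sections 4 and 5 contain the proofs.

## 2. Tail accuracy on sparse and dense graphs

We write $|\cdot|$ and $\|\cdot\|_k$ for the Euclidean and $\ell^k$ norms of a vector, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms of a matrix. The symbols $O(\cdot)$ and $\precsim$ denote upper bounds up to constants. The positive constants $c,C$ may change from line to line. For a symmetric matrix $J$, let $\ell(J)$ be the vector with entries $\ell_i(J)=\sum_jJ_{ij}^2$. Then
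$$\max_i\ell_i(J)\le\|J\|^2,\qquad \sum_{i,j}J_{ij}^4\le|\ell(J)|^2\le\operatorname{tr}J^4 .$$

Let $p=m/N$, $q=n/N$ and $\gamma=(q-p)/\sqrt{pq}$. From the adjacency matrix $A$, define $\tilde A_{ii}=0$ and
$$\tilde A_{ij}=A_{ij}-f_i-f_j\quad(i\ne j),\qquad f_i=\frac{d_i}{N-2}-\frac{|G|}{(N-1)(N-2)} .$$
The rows of $\tilde A$ sum to zero, and
$$\sigma_G^2:=\sum_{i<j}\tilde A_{ij}^2=|G|-\frac{\sum_id_i^2}{N-2}+\frac{2|G|^2}{(N-1)(N-2)}\le |G|. \tag{1}$$
Put $B=\tilde A/\sigma_G$ and $a=\tilde d/\sqrt{V_G}$, so that $\|B\|_F^2=2$ and $|a|=1$. Define
$$\eta_G=\|a\|_4^4+\operatorname{tr}B^4+|Ba|^2,$$
$$\kappa_0=\operatorname{tr}B^3+\frac{\gamma^2}2\sum_{i,j}B_{ij}^3,\quad \kappa_1=\gamma\sum_ia_i\ell_i(B),\quad\kappa_2=a^TBa,\quad\kappa_3=\gamma\sum_ia_i^3,$$
$$\kappa_G=\max_j|\kappa_j|,\qquad \tau_G=\eta_G^{-1/2}\wedge\kappa_G^{-2/3}.$$
We have $1/N\le\eta_G\le7$, and Cauchy–Schwarz gives $\kappa_G\le C\sqrt{\eta_G}$. Hence $c\le\tau_G\le\sqrt N$.

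Let $t_N\ge1$. We call the $\chi^2_2$ approximation *accurate on the scale $t_N$* if
$$\sup_{0\le t\le Lt_N}\left|\frac{\mathsf P_{\rm P}(S>t)}{e^{-t/2}}-1\right|\longrightarrow0\qquad\text{for every constant }L .$$
For $t_N=1$ this is convergence in distribution to $\chi^2_2$. The conditions we need are the following.

- **T.1** $t_N^2\,\eta_G\to0$.
- **T.2** $t_N^{3/2}\kappa_G\to0$.

Together they say that $t_N=o(\tau_G)$.

### 2.1. The criterion

**Theorem 1.** *In the usual limit regime, let $t_N\ge1$.*

*(a) On any sequence of graphs, T.1 and T.2 imply that the $\chi^2_2$ approximation is accurate on the scale $t_N$.*

*(b) Suppose that $\sigma_G^2\ge c|G|$, that $r(1-r)\ne1/6$, and that $t_N\wedge\tau_G=o(\sqrt{N\wedge|G|})$. Then the approximation is accurate on the scale $t_N$ if and only if T.1 and T.2 hold.*

By (1), the assumption $\sigma_G^2\ge c|G|$ follows from $\max_id_i\le N/3$, and also from C.1. If $\tau_G=o(\sqrt{N\wedge|G|})$, part (b) covers every sequence $t_N$.

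### 2.2. The error when T.2 fails

Let $\langle F\rangle_R$ be the average of a function $F$ over the circle of radius $R$ about the origin of $\mathbb R^2$. Put
$$\Theta(s,u)=\tfrac16\big(\kappa_0s^3+3\kappa_1s^2u+3\kappa_2su^2+\kappa_3u^3\big).$$

**Theorem 2.** *Under T.1, in the usual limit regime, uniformly for $0\le t\le t_N$,*
$$\mathsf P_{\rm P}(S>t)=(1+o(1))\,e^{-t/2}\,\langle e^{\Theta}\rangle_{\sqrt t}.$$

The factor is a cubic correction of Cramér's type. Chen and Zhang (2015) use such corrections for graph-based scan statistics. Since $\Theta$ is odd,
$$\langle e^\Theta\rangle_{\sqrt t}=\langle\cosh\Theta\rangle_{\sqrt t}\ge1+c\,t^3\kappa_G^2. \tag{2}$$
So under T.1, any relative error that survives in the limit makes the reported p-value too small.

**Corollary 3.** *Suppose that $|G|\asymp KN$ with $1\le K=o(N)$, that $\max_id_i\precsim K$ and $\sum_i\tilde d_i^4\precsim KV_G^2/N$, and that $G$ has at least $cK^2N$ triangles. In the usual limit regime, for every $r$, the approximation is accurate on the scale $t_N$ if and only if $t_N=o((N/K)^{1/3})$. The ratio of the true p-value to the reported one tends to infinity when $(N/K)^{1/3}\ll t\ll(N/K)^{1/2}$.*

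## 3. Discussions on the new conditions

### 3.1. A comparison with existing conditions

We have $|f|\le C|d|/N$ and $|d|\le\sqrt N\|A\|$, so $\|\tilde A\|\le C\|A\|$. Therefore
$$\eta_G\le\|a\|_\infty^2+3\|B\|^2\le \frac{\max_i\tilde d_i^2}{V_G}+\frac{C\|A\|^2}{\sigma_G^2}. \tag{3}$$
Under C.1, $\sigma_G^2\sim|G|$ and $\|A\|^4\le\operatorname{tr}A^4\le8N_{sq}+2\sum_id_i^2=o(|G|^2)$. The first requirement of C.2 gives $\|a\|_\infty\to0$. Hence $\tau_G\to\infty$, and Theorem 1(a) contains the theorem of Zhu and Chen. The other two requirements of C.2 are not needed.

*Proof of Corollary 3.* Here $\sigma_G^2\sim|G|$ and $\|A\|\precsim K$, so $\eta_G\precsim K/N$ and $\kappa_G\precsim\sqrt{K/N}$. The entries of $\tilde A-A$ are $O(K/N)$. It follows that $\operatorname{tr}\tilde A^3=\operatorname{tr}A^3+O(K^3)$ and $\sum\tilde A_{ij}^3\ge-CK^3/N$. The triangle count then gives $\kappa_0\ge c\sqrt{K/N}$. Apply Theorem 2 and (2). ∎

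For graphs as in Corollary 3, the bound of Liu, Shao and Xu (2026) applied to $Z_w$ contains a term of order at least $N(K/N)^{3/2}$. It is thus informative only for $K=o(N^{1/3})$.

### 3.2. How far is the criterion from being complete?

The assumption $\sigma_G^2\ge c|G|$ cannot be removed. Take $m=n$ and $k=\lfloor N^{1/4}\rfloor$. Join each of the nodes $1,\dots,k$ to all other nodes, and join node $k+1$ to a set $\mathcal L$ of $\lfloor N/2\rfloor$ of the remaining nodes. In the notation of Section 4.1, under independent labels,
$$Y_1=\frac{2\xi_{k+1}}{\sqrt N}\sum_{j>k+1}\big(1_{\{j\in\mathcal L\}}-\tfrac12\big)\xi_j+o_P(1),\qquad Y_2=\frac1{\sqrt k}\sum_{i\le k}\xi_i+o_P(1).$$
These converge to independent standard normals, so $S\to\chi^2_2$ by Lemma 4. Yet $\ell_{k+1}(B)\to1$, so T.1 fails for $t_N=1$.

We have not settled necessity in two other cases.

- **The two proportions with $r(1-r)=1/6$.** There the fourth cumulant of a label vanishes in the limit. The same values are exceptional for the fourth moment criteria of Döbler and Krokowski (2019) and Athreya et al. (2026).
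- **Both $t_N$ and $\tau_G$ of order at least $\sqrt{N\wedge|G|}$.** For connected graphs this requires $\tau_G$ to have its largest possible order, $\sqrt N$.

## 4. Proof of Theorems 2 and 1(a)

From now on we drop the subscript $G$.

### 4.1. Passing to independent labels

Let $I_i$ indicate that node $i$ is in the first sample. Put
$$\xi_i=\frac{I_i-p}{\sqrt{pq}},\qquad Y=(Y_1,Y_2)=\big(\tfrac12\xi^TB\xi,\ a^T\xi\big).$$
When $\sum I_i=m$, we have $R_1-R_2=\sum d_iI_i-|G|$, and $R_w$ differs by a constant from $\sum_{i<j}\tilde A_{ij}I_iI_j=pq\sigma Y_1$. Also $\mathsf E_{\rm P}Y=0$. The permutation variances of $R_w$ and $R_1-R_2$ are $p^2q^2\sigma^2$ and $pqV$, up to factors $1+O(1/N)$ (Zhu and Chen, 2021, Section 4). Thus $\sqrt S=(1+O(1/N))|Y|$.

Under $\mathsf P_{\rm B}$, let the $I_i$ be independent Bernoulli$(p)$ variables.

**Lemma 4.** *Let $x\ge1$ satisfy $x^4=o(N)$ and $x\|B\|=O(1)$. Put $\omega=(\sqrt N/x^2)^{1/5}$, $\mathcal D=\{|\sum\xi_i|\le\omega\sqrt N\}$, and*
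$$\bar F_{\rm P}(v)=\mathsf P_{\rm P}(\sqrt S>v),\qquad \bar F_{\rm B}(v)=\mathsf P_{\rm B}(|Y|>v,\ \mathcal D).$$
*There is a sequence $\epsilon\to0$ such that, for all large $N$ and all real $v$,*
$$\bar F_{\rm P}(v+\epsilon/x)\le(1+\epsilon)\bar F_{\rm B}(v)+e^{-x^2/\epsilon}.$$
*The same holds with ${\rm P}$ and ${\rm B}$ interchanged.*

*Proof.* Call $\xi$ good if $|B\xi|\le\omega$ and $|Y|\le\omega x$. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) gives, for any matrix $W$,
$$\mathsf P_{\rm B}(|\xi^TW\xi-\operatorname{tr}W|>v)\le2\exp\{-c\min(v^2/\|W\|_F^2,\ v/\|W\|)\}.$$
Taking $W=B$, $B^2$ and $aa^T$ shows that $\xi$ is bad with $\mathsf P_{\rm B}$-probability at most $Ce^{-c\omega x^2}$. Conditioning on $\sum I_i=m$ costs a factor $C\sqrt N$. Since $\omega x^2\ge N^{1/10}$, a bound of the same form holds under $\mathsf P_{\rm P}$.

Draw $\xi$ from $\mathsf P_{\rm B}$ and let $D=\sum I_i-m$. Flip $|D|$ uniformly chosen labels in the class that is too large. The result $\xi^\circ$ has law $\mathsf P_{\rm P}$ and is independent of $D$. Given $(\xi^\circ,D)$, we recover $\xi$ by flipping $|D|$ uniformly chosen labels of one class.

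In both directions, on $\mathcal D$, we flip a uniform subset $\mathcal I$ of a class $\mathcal C$, with $|\mathcal C|\ge cN$ and $\alpha:=|\mathcal I|/N\le\omega/\sqrt N$. Write $\xi$ for the starting configuration. If $w\perp\mathbf 1$, then $\sum_{i\in\mathcal C}w_i=\pm\sqrt{pq}\,w^T\xi$. Any $j$ distinct nodes lie in $\mathcal I$ with probability at most $(C\alpha)^j$. Expanding the squares gives
$$\mathsf E\Big(\sum_{i\in\mathcal I}w_i\Big)^2\le C\{\alpha|w|^2+\alpha^2(w^T\xi)^2\},\qquad
\mathsf E\Big(\sum_{i,j\in\mathcal I}B_{ij}\Big)^2\le C\{\alpha^2+\alpha^3|B\xi|^2+\alpha^4Y_1^2\}.$$
The change $\Delta Y$ is a combination of these sums with $w=a$ and $w=B\xi$. For a good starting configuration,
$$x^2\,\mathsf E|\Delta Y|^2\le Cx^2(\alpha\omega^2+\alpha^2\omega^2x^2)\le C\omega^{-2}.$$
So $|\Delta Y|\le\omega^{-1/2}/x$ with conditional probability at least $1-C/\omega$. Since $\mathsf P_{\rm B}(\mathcal D)\ge1-\omega^{-2}$, both inequalities follow with $\epsilon=2\omega^{-1/2}$. ∎

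### 4.2. Tilted measures

Let $\zeta_1,\dots,\zeta_N$ be independent two-valued variables with mean $0$, variance $1$ and bounded third moments $\gamma_i$. The labels $\xi_i$ under $\mathsf P_{\rm B}$ are the case $\gamma_i=\gamma$. We have $\zeta_i^2=1+\gamma_i\zeta_i$. The cumulant generating function $\psi_i$ of $\zeta_i$ has bounded derivatives of each order at least two, and
$$\psi_i'(v)=v+\tfrac12\gamma_iv^2+\tfrac16(\gamma_i^2-2)v^3+O(v^4).$$

For symmetric $J$ with zero diagonal and $h\in\mathbb R^N$, put
$$\mathcal Z(J,h)=\mathsf E\exp(\tfrac12\zeta^TJ\zeta+h^T\zeta),$$
and let $\nu$ be the corresponding tilted law. Write $\mu=\mathsf E_\nu\zeta$, $H=h+J\zeta$ and $\ell=\ell(J)$. Let $\nabla_iF$ be the difference quotient of $F$ between the two values of $\zeta_i$. Given the other coordinates, $\zeta_i$ has mean $\psi_i'(H_i)$ and variance $\psi_i''(H_i)$ under $\nu$. Therefore
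$$\mathsf E_\nu[(\zeta_i-\psi_i'(H_i))F]=\mathsf E_\nu[\psi_i''(H_i)\nabla_iF]. \tag{4}$$

Eldan, Koehler and Zeitouni (2022, Theorem 1) prove the following. If a law on $\{\pm1\}^N$ is proportional to $\exp(\frac12\varepsilon^TJ'\varepsilon+h'^T\varepsilon)$ with $0\preceq J'\prec I$, then
$$(1-\|J'\|)\operatorname{Var}F\le\sum_i\mathsf E\operatorname{Var}(F\mid\varepsilon_j,\,j\ne i).$$
Change variables affinely and add a multiple of the identity to the interaction matrix. For $\|J\|$ below a small constant and every $h$, we obtain
$$\operatorname{Var}_\nu F\le C\sum_i\mathsf E_\nu(\nabla_iF)^2. \tag{5}$$
Applying (5) to $w^T\zeta$ under all fields $h+\lambda w$ gives
$$\log\mathsf E_\nu e^{w^T(\zeta-\mu)}\le C|w|^2,\qquad\|w^T\zeta\|_{L^k(\nu)}\le|w^T\mu|+C_k|w|. \tag{6}$$

Next, $\mu_i=\mathsf E_\nu\psi_i'(H_i)$, and $H_i$ has mean $h_i+(J\mu)_i$ and variance at most $C\ell_i$. So $|\mu_i-h_i|\le C(h_i^2+|(J\mu)_i|+\ell_i)$. Since $|J\mu|\le|Jh|+\|J\||\mu-h|$, for small $\|J\|$ we get
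$$|\mu-h|\le C(\|h\|_4^2+|Jh|+|\ell|). \tag{7}$$

We also use a perturbation bound.

**(L)** If $\operatorname{tr}J^4$, $\|h\|_4$ and $\|J'-J\|_F$ are bounded, then replacing $J$ by $J'$ changes each of $\operatorname{tr}J^3$, $\sum J_{ij}^3$, $\sum h_i\ell_i$, $\operatorname{tr}J^4$ and $|\ell|^2$ by $O(\|J'-J\|_F)$.

This holds because their gradients in $J$ have bounded Frobenius norm along the segment from $J$ to $J'$.

### 4.3. The Laplace transform

For the labels $\xi$, write $\psi=\psi_i$ and
$$\Theta(J,h)=\tfrac16\operatorname{tr}J^3+\tfrac{\gamma^2}{12}\sum J_{ij}^3+\tfrac\gamma2\sum h_i\ell_i+\tfrac12h^TJh+\tfrac\gamma6\sum h_i^3,$$
$$\phi(v,w)=\psi(v+w)-\tfrac12v^2-\tfrac\gamma6v^3-vw .$$
Then $\Theta(sB,ua)=\Theta(s,u)$. Taylor's formula gives $|\phi(v,w)|\le C(v^4+w^2)$ and
$$\phi(v,w)=\tfrac{\gamma^2-2}{24}v^4+\tfrac\gamma2v^2w+\tfrac12w^2+O\big((|v|+|w|)(v^4+w^2)\big). \tag{8}$$

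The next lemma is a high-temperature expansion in the spirit of Plefka (1982). It allows a bounded number of fields of order one.

**Lemma 5.** *For each $L$ there is $c_L>0$ with the following property. If $\operatorname{tr}J^4+\|h\|_4+|Jh|\le L$ and $\|J\|\le c_L$, then for $\zeta=\xi$,*
$$\log\mathcal Z(J,h)=\tfrac14\operatorname{tr}J^2+\tfrac12|h|^2+\Theta(J,h)+\sum_i\phi(h_i,(Jh)_i)+\tfrac18(\operatorname{tr}J^4-2|\ell|^2)-\tfrac12\sum_ih_i^2\ell_i+O(1).$$
*The $O(1)$ becomes $o(1)$ if also $\|J\|+|\gamma||\ell|+\sum J_{ij}^4\to0$.*

*Proof.* **Step 1: $h=0$ and general $\gamma_i$.** Put
$$\delta=\|J\|+\Big(\sum\gamma_i^2\ell_i^2\Big)^{1/2}+\Big(\sum J_{ij}^4\Big)^{1/2},$$
which is bounded. Expectations in this step are under $\nu$. By (6) and (7), $\|w^T\zeta\|_{L^k}\le C_k|w|$ for every $w$. In particular $\|H_i\|_{L^k}\le C_k\sqrt{\ell_i}$ and $\|\psi_i''(H_i)-1\|_{L^k}\le C_k\sqrt{\ell_i}$.

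Let $\rho_i=\psi_i'(H_i)-H_i$ and $U=J^2\zeta+J\rho$. Then
$$\mathsf E|\rho|^2\le C\sum(\gamma_i^2\ell_i^2+\ell_i^3)\le C\delta^2,\qquad\|U_i\|_{L^2}\le C\delta\sqrt{\ell_i},\qquad\mathsf E|U|^2\le C.$$
By (4),
$$\mathsf EH_i^{k+1}=\mathsf E[U_iH_i^k]+\sum_jJ_{ij}\mathsf E[\psi_j''(H_j)\nabla_jH_i^k].$$
We have
$$\nabla_jH_i^2=2J_{ij}(H_i-J_{ij}\zeta_j)+\gamma_jJ_{ij}^2,\qquad \nabla_jH_i^3=3J_{ij}H_i^2+O(J_{ij}^2|H_i|+|J_{ij}|^3),$$
and $\mathsf E[\psi_j''(H_j)\zeta_j]=\mathsf E[\psi_j''(H_j)\psi_j'(H_j)]=O(\sqrt{\ell_j})$. Taking $k=0,1,2,3$ gives
$$\mathsf EH_i=\mathsf EU_i,\qquad\mathsf EH_i^2=\ell_i(1+O(\delta)),$$
$$\mathsf EH_i^3=\sum_j\gamma_jJ_{ij}^3+O\Big(\ell_i\|U_i\|_{L^2}+\sum_jJ_{ij}^2\sqrt{\ell_i\ell_j}\Big),\qquad
\mathsf EH_i^4=3\ell_i^2+O\Big(\delta\ell_i^2+\sqrt{\ell_i}\sum_j|J_{ij}|^3\Big).$$
By Cauchy–Schwarz, the following three sums are $O(\delta)$:
$$\sum_i|\gamma_i|\ell_i\|U_i\|_{L^2},\qquad \sum_{i,j}|\gamma_i|J_{ij}^2\sqrt{\ell_i\ell_j},\qquad \sum_{i,j}\sqrt{\ell_i}|J_{ij}|^3 .$$
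Expanding $\psi_i'$ and $\psi_i''$, we conclude that
$$\mathsf E[H^T\rho]=\tfrac12\sum\gamma_i\gamma_jJ_{ij}^3-|\ell|^2+O(\delta),\qquad\sum_i\ell_i\big|\mathsf E\psi_i''(H_i)-1+\ell_i\big|=O(\delta).$$

Now (4) with $F=\zeta_j$ yields
$$(I-J)\mathsf E\zeta\zeta^T=\operatorname{diag}(\mathsf E\psi_i''(H_i))+\mathsf E\rho\zeta^T.$$
Let $Q=J(I-J)^{-1}$. Then $Q_{ii}=\ell_i(1+O(\delta))$, $\|Q-J\|_F\le C$, and $\operatorname{tr}Q=\operatorname{tr}(J^2+J^3+J^4)+O(\delta)$. Hence
$$\begin{aligned}\mathsf E\zeta^TJ\zeta&=\sum_iQ_{ii}\mathsf E\psi_i''(H_i)+\mathsf E[H^T\rho]+\mathsf E[\zeta^T(Q-J)\rho]\\&=\operatorname{tr}(J^2+J^3+J^4)+\tfrac12\sum\gamma_i\gamma_jJ_{ij}^3-2|\ell|^2+O(\delta).\end{aligned}$$
Apply this to $\lambda J$, for which $\delta$ is replaced by at most $\lambda\delta$. Integrating against $d\lambda/(2\lambda)$ over $(0,1]$ gives
$$\log\mathcal Z(J,0)=\tfrac14\operatorname{tr}J^2+\tfrac16\operatorname{tr}J^3+\tfrac1{12}\sum\gamma_i\gamma_jJ_{ij}^3+\tfrac18(\operatorname{tr}J^4-2|\ell|^2)+O(\delta). \tag{9}$$

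**Step 2: general $h$.** Let $\epsilon$ denote any quantity that is $O(1)$ in the first case of the lemma and $o(1)$ in the second. Note that $\|\ell\|_4^2\le\|J\|^2|\ell|=\epsilon$. With $g=h+Jh$ we have $\|g\|_4\le C$ and
$$\tfrac12\xi^TJ\xi+h^T\xi=\tfrac12(\xi-h)^TJ(\xi-h)+g^T\xi-\tfrac12h^TJh .$$
Under the product measure tilted by $g^T\xi$, write $\xi_i-h_i=\mathbf e_i+\sqrt{v_i}\,\zeta_i$, where $\mathbf e_i=\psi'(g_i)-h_i$ and $v_i=\psi''(g_i)\asymp1$. The $\zeta_i$ are as in Section 4.2, with $\gamma_i=\gamma+O(|g_i|)$.

Since $|\mathbf e|\le C$, both $\mathbf e^TJ\mathbf e$ and $|J\mathbf e|$ are $\epsilon$. By (6) and (7), the terms involving $\mathbf e$ therefore contribute $\epsilon$. With $\tilde J_{ij}=J_{ij}\sqrt{v_iv_j}$,
$$\log\mathcal Z(J,h)=\sum\psi(g_i)-\tfrac12h^TJh+\log\mathcal Z_\zeta(\tilde J,0)+\epsilon. \tag{10}$$
For small $c_L$, (9) applies to $\tilde J$. Its $\delta$ is $\epsilon$, because $\sum\gamma_i^2\ell_i^2\le C(\gamma^2|\ell|^2+\|\ell\|_4^2)$.

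We have $v_i-1=\gamma g_i+\frac12(\gamma^2-2)g_i^2+O(|g_i|^3)$. Hölder's inequality then gives
$$\|\tilde J-J\|_F^2\le C\sum(v_i-1)^2\ell_i\le C(\gamma^2|\ell|+\|J\|^2)=\epsilon,$$
$$\sum|\gamma_i\gamma_j-\gamma^2||J_{ij}|^3\le C\Big(\sum g_i^2\ell_i\Big)^{1/2}\Big(\sum J_{ij}^4\Big)^{1/2}=\epsilon .$$
By (L), the cubic and quartic terms of (9) may thus be evaluated at $J$, with $\gamma_i=\gamma$. For the quadratic term,
$$\operatorname{tr}\tilde J^2=\operatorname{tr}J^2+2\sum(v_i-1)\ell_i+\epsilon=\operatorname{tr}J^2+2\gamma\sum h_i\ell_i-2\sum h_i^2\ell_i+\epsilon .$$
The last equality holds because $\gamma\sum\ell_i(Jh)_i$, $\gamma^2\sum\ell_ig_i^2$, $\sum\ell_i|g_i^2-h_i^2|$ and $\sum\ell_i|g_i|^3$ are all $O(|\gamma||\ell|+\|\ell\|_4)$. Substitute in (10) and use the definition of $\phi$. ∎

### 4.4. Normal approximation under the tilt

Put $Y_3=N^{-1/2}\sum\xi_i$ and $\mathbf Y=(Y_1,Y_2,Y_3)$.

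**Lemma 6.** *Let $x\ge1$ and $x^4\eta\to0$. Let $z=(s,u,0)$ with $|z|\le x$, and let $\nu$ be given by $(J,h)=(sB,ua)$. Then $|\mathsf E_\nu\mathbf Y-z|\le Cx^2\sqrt\eta$. Moreover $W=\mathbf Y-\mathsf E_\nu\mathbf Y$ satisfies*
$$\big|\mathsf E_\nu e^{\mathrm i\alpha\cdot W}-e^{-|\alpha|^2/2}\big|\le C\sqrt\eta\,(x+|\alpha|),\qquad\alpha\in\mathbb R^3 .$$

*Proof.* Let $X=B\xi$, $\mathbf v_i=\nabla_i\mathbf Y=(X_i,a_i,N^{-1/2})$ and $\Lambda=\operatorname{diag}(\frac12,1,1)$. Then $\mathbf Y=\Lambda\sum\mathbf v_i\xi_i$ and $H_i=z\cdot\mathbf v_i$. By (7), $|\mu-ua|\le C$. So by (6), $\|\mathbf v_i\|_{L^k}\le C_kw_i$, where
$$w_i=\sqrt{\ell_i(B)}+|a_i|+x|(Ba)_i|+N^{-1/2}.$$
These weights satisfy
$$\sum w_i^2\le C,\qquad \sum w_i^4\le C\eta,\qquad \sum w_i^3\le C\sqrt\eta,\qquad xw_i\le C.$$
In the same way, $\mathsf E_\nu|B^2\xi|^2\le C\eta$ and $\mathsf E_\nu(a^TX)^2\le Cx^2\eta$.

Since $\nabla_j|X|^2=2(B^2\xi)_j+O(\ell_j(B))$, (5) gives $\operatorname{Var}_\nu|X|^2\le C\eta$. It also gives $\operatorname{Var}_\nu(z\cdot\mathbf Y)\le Cx^2$. Both bounds hold along the segment from $0$ to $z$. Differentiating $\mathsf E_\nu|X|^2$ along this segment, we get $|\mathsf E_\nu|X|^2-2|\le Cx\sqrt\eta$. As $B\mathbf 1=0$ and $a\perp\mathbf 1$, the matrix $\Gamma=\Lambda\sum\mathbf v_i\mathbf v_i^T$ satisfies $\mathsf E_\nu\|\Gamma-I\|\le Cx\sqrt\eta$.

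Let $T=\Lambda\sum\mathbf v_i\psi'(H_i)$. Then $\mathsf E_\nu T=\mathsf E_\nu\mathbf Y$ and $\mathsf E_\nu|T-\Gamma z|\le Cx^2\sqrt\eta$. This proves the first claim.

The $i$th summand of $T$ is a function of $X_i$. Its first derivative is $\Lambda\{(H_i,0,0)+s\mathbf v_i\}+O(x^2|\mathbf v_i|^2)$, and its second derivative is $O(x+x^2|\mathbf v_i|)$. So $\nabla_jT$ is the sum of three terms:

- a combination of $(B^2\xi)_j$ and $(Ba)_j$ with coefficients $O(x)$;
- the $j$th entry of $B$ applied to a vector with entries $O(x^2|\mathbf v_i|^2)$;
- a remainder whose $L^2$ norm is $O(x\ell_j(B))$.

By (5), $\mathsf E_\nu|T-\mathsf E_\nu T|^2\le C(x^2\eta+\|B\|^2x^4\eta)\le Cx^2\eta$.

Let $F=e^{\mathrm i\alpha\cdot W}$ and $\varphi(\alpha)=\mathsf E_\nu F$. Then $\nabla_iF=\mathrm i(\alpha\cdot\mathbf v_i)F+O(|\alpha|^2|\mathbf v_i|^2)$. Since $\mathbf v_i$ does not depend on $\xi_i$, (4) gives
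$$\mathsf E_\nu[WF]=\mathsf E_\nu[(T-\mathsf E_\nu T)F]+\Lambda\sum_i\mathsf E_\nu[\mathbf v_i\psi''(H_i)\nabla_iF]=\mathrm i\alpha\varphi(\alpha)+O\big(\sqrt\eta\,(x+x|\alpha|+|\alpha|^2)\big).$$
The gradient of $\varphi$ is $\mathrm i\mathsf E_\nu[WF]$. Solving this linear differential equation along the ray through $\alpha$ proves the second claim. ∎

### 4.5. Completion of the proof

Assume T.1, and define $\mathcal D$ as in Lemma 4 at the scale $\sqrt{t_N}$. We claim that
$$\bar F_{\rm B}(x)=(1+o(1))e^{-x^2/2}\langle e^\Theta\rangle_x\quad\text{uniformly for }0\le x\le2\sqrt{t_N}. \tag{11}$$
It suffices to treat bounded sequences $x$ and sequences $x\to\infty$. The bounded case follows from Lemma 6 with $z=0$, since $\kappa\to0$.

Let $x\to\infty$, and let $\theta$ be any sequence of unit vectors in $\mathbb R^2$. Tilt by $x\theta\cdot Y$, and put $U=x(\theta\cdot Y-x)$ and $U'=\theta^\perp\cdot Y$. Suppose $f_0$ is continuous and integrable, with compactly supported Fourier transform. Fourier inversion and Lemma 6 give, for each $\beta\in\mathbb R^2$,
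$$\sqrt{2\pi}\,x\,\mathsf E_\nu\big[f_0(U)e^{\mathrm i\beta\cdot(U',Y_3)}\big]\longrightarrow e^{-|\beta|^2/2}\int f_0 .$$
Indeed, replacing the characteristic function by the Gaussian one costs $O(x^2\sqrt\eta)=o(1)$, and $\mathsf E_\nu\mathbf Y-z\to0$.

Fix such an $f_0$ that is strictly positive. The same calculation for its translates gives $\sup_kx\,\nu(k\le U\le k+1)\le C$. Now apply the display to $f_0(U)e^{\mathrm itU}$ and use Lévy's continuity theorem. On bounded intervals of $U$, the law of $(U,U',Y_3)$ multiplied by $\sqrt{2\pi}\,x$ converges weakly to Lebesgue measure times $N(0,I_2)$.

Let $E_\theta$ be the event that $\mathcal D$ holds, that $|Y|>x$, and that the angle between $Y$ and $\theta$ is at most $1/x$. Integrating over the unit circle,
$$\bar F_{\rm B}(x)=\frac x2\int\mathsf P_{\rm B}(E_\theta)\,d\theta=\frac x2\int e^{-x^2}\,\mathsf E_{\rm B}\big[e^{x\theta\cdot Y}\big]\,\mathsf E_\nu\big[e^{-U}1_{E_\theta}\big]\,d\theta .$$
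On $E_\theta$ we have $U\ge-1/2$. Away from the boundary of the limit set, the indicator of $E_\theta$ converges to that of $\{U>-U'^2/2,\ |U'|\le1\}$. The weak convergence and the uniform bound on unit intervals give
$$x\,\mathsf E_\nu[e^{-U}1_{E_\theta}]\to\frac1{2\pi}\int_{-1}^1e^{w^2/2}e^{-w^2/2}\,dw=\frac1\pi,$$
uniformly in $\theta$. By Lemma 5, $\log\mathsf E_{\rm B}e^{x\theta\cdot Y}=x^2/2+\Theta(x\theta)+o(1)$ uniformly in $\theta$. This proves (11).

The function $e^{-x^2/2}\langle e^\Theta\rangle_x$ is at least $e^{-x^2/2}$, and its logarithmic derivative is $O(\sqrt{t_N})$ in the range of (11). Lemma 4 therefore transfers (11) to $\bar F_{\rm P}$, which proves Theorem 2. Applying Theorem 2 with $Lt_N$ in place of $t_N$ proves Theorem 1(a). ∎

## 5. Proof of Theorem 1(b)

Suppose the approximation is accurate on the scale $t_N$, but $t_N\ge c\tau$ along a subsequence. We pass to further subsequences without comment. Put
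$$y=1\vee\sqrt\tau,\qquad M=yB,\qquad b=ya,\qquad b'=Mb,\qquad\ell=\ell(M).$$
Then $y^4=o(N\wedge|G|)$, and
$$\operatorname{tr}M^4+\|b\|_4^4+|b'|^2+y^3\kappa=y^4\eta+y^3\kappa\asymp1. \tag{12}$$
We shall show that the left side tends to zero, which is a contradiction.

The approximation is accurate on the scale $y^2$. By Lemma 4 with $x=y$, there is a sequence $L_N\to\infty$ such that
$$\bar F_{\rm B}(v)=(1+o(1))e^{-v^2/2}\quad\text{uniformly for }0\le v\le L_Ny. \tag{13}$$

### 5.1. Excluding a dominant node

Suppose that $y$ is bounded and $\max d_i\ge c|G|$. Then $V\ge c|G|^2$, so $\|a\|_1\le4|G|/\sqrt V\le C$ and $|Y_2|\le C_1$ for a constant $C_1$. By (13), a weak limit $W$ of $Y_1$ under $\mathsf P_{\rm B}$ satisfies
$$e^{-(v^2+C_1^2)/2}\le\mathsf P(|W|>v)\le e^{-v^2/2},\qquad v\ge0. \tag{14}$$

Condition on the labels of the $k=\lfloor\sigma^{1/3}\rfloor$ nodes with the largest $\ell_i(B)$. Since $|B_{ij}|\le C/\sigma$, the variable $Y_1$ becomes a multilinear polynomial of degree at most two with constant term $o(1)$. The influence of each remaining variable (the sum of its squared coefficients) is at most $2/k+Ck^2/\sigma^2=o(1)$. The conditional variance has mean at most one.

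We use the invariance principle of Mossel, O'Donnell and Oleszkiewicz (2010). For multilinear polynomials of bounded degree and bounded variance with vanishing influences, it says that replacing the variables by standard normals changes the law by $o(1)$ in the Prokhorov metric. After diagonalization, the resulting centered law has the form
$$\mu_0\mathcal N_0+\sum_{j\ge1}\{\lambda_j(\mathcal N_j^2-1)+\mu_j\mathcal N_j\},$$
with independent standard normals $\mathcal N_j$.

Laws of this form with variance at most a given constant make up a weakly compact set (cf. Arcones, 1999). To see this, order the summands by decreasing variance, pass to coordinatewise limits, and apply Lyapunov's theorem to the rest. Thus the law of $W$ is a mixture of such laws.

By (14), $\mathsf Ee^{\lambda W^2}<\infty$ for all $\lambda<1/2$, and almost every component of the mixture has the same property. A component with some $\lambda_j\ne0$ does not, by Jensen's inequality given $\mathcal N_j$. So almost every component is a centered normal with variance at most one. Then $\mathsf P(|W|>v)=o(e^{-v^2/2})$ as $v\to\infty$, contradicting (14).

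We may therefore assume that either $y\to\infty$, or $y$ is bounded and $\max d_i=o(|G|)$.

### 5.2. Consequences of the graph structure

**Lemma 7.** *In this setting:*

1. *$|\ell|^2\le C\|b\|_4^4+o(1)$;*
2. *$\sum M_{ij}^4\to0$, $\max_i\ell_i\to0$ and $\gamma|\ell|\to0$;*
3. *$\liminf(\operatorname{tr}M^4-2|\ell|^2)\ge0$.*

*Proof.* We have $|f_i|\le C(d_i+\bar d)/N$ and $|f|^2\le C\bar d$. Hence
$$\ell_i\le Cy^2\frac{d_i+\bar d}{|G|},\qquad|\ell|^2\le\frac{Cy^4V}{|G|^2}+o(1).$$
Hölder's inequality gives $V^3\le\|\tilde d\|_1^2\|\tilde d\|_4^4$, and so $V\le16|G|^2\|a\|_4^4$. This proves part 1. It also shows that
$$V\le\sum d_i^2\le C|G|^2/y^4. \tag{15}$$

Next, $\sum M_{ij}^4\le Cy^4/\sigma^2\to0$. If $y$ is bounded, then $\max\ell_i\to0$ and $\sum\ell_i=2y^2$, so $|\ell|\to0$. If $y\to\infty$, then $\max|\tilde d_i|\le C\sqrt V/y$, and (15) gives $\max\ell_i\le C/y+o(1)$.

Suppose that $y\to\infty$ and $|\gamma||\ell|\ge c$. Then $|\gamma|\ge c$ and $V\ge c|G|^2/y^4$. Since $\|a\|_1\|a\|_3^3\ge1$ and $\tilde d_i\ge-\bar d$,
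$$\sum a_i^3\ge\frac1{\|a\|_1}-\frac{2\bar d}{\sqrt V}\ge\frac c{y^2}-\frac{Cy^2}N .$$
Thus $y^3|\kappa_3|\to\infty$, contrary to (12). This proves part 2.

For part 3, fix $\epsilon>0$. Put $D=\epsilon|G|/y^4$ and $\mathcal H=\{i:d_i>D\}$. Then $\bar d=o(D)$ and $|\mathcal H|=o(N)$. Outside $\mathcal H$ we have $\ell_i\le C\epsilon/y^2$, so $\sum_{i\notin\mathcal H}\ell_i^2\le C\epsilon$.

Deleting the two diagonal blocks of $M$ indexed by $\mathcal H$ and $\mathcal H^c$ does not increase its Schatten 4-norm. Indeed, the result is $\frac12(M-EME)$ for a diagonal sign matrix $E$. Therefore
$$\operatorname{tr}M^4\ge2\sum_{i\in\mathcal H}(\ell_i-\ell_i')^2,\qquad\ell_i'=\sum_{j\in\mathcal H}M_{ij}^2 .$$
It remains to prove that $\sum_{i\in\mathcal H}\ell_i'^2\to0$.

Let $d_i'$ be the number of neighbors of $i$ in $\mathcal H$. Uniformly for $i\in\mathcal H$,
$$\sum_{j\in\mathcal H}\tilde A_{ij}^2\le3(d_i'+|\mathcal H|f_i^2+|f|^2)=3d_i'+o(d_i).$$
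From the definition of $\tilde A$,
$$Dd_i'\le(Ad)_i=(\tilde A\tilde d)_i+\bar dd_i-2f_i\tilde d_i+\frac V{N-2}.$$
On $\mathcal H$ we have $f_i\tilde d_i\ge0$, and (15) gives $V/(ND)\le C\bar d/\epsilon=o(D)$. Hence $d_i'\le|(\tilde A\tilde d)_i|/D+o(d_i)$. Finally,
$$\frac{|\tilde A\tilde d|^2}{D^2}=\frac{\sigma^2V|Ba|^2}{D^2}\le\frac{CVy^4}{\epsilon^2|G|}=o(V).$$
Together with (15), these bounds give $\sum_{i\in\mathcal H}\ell_i'^2\to0$. Let $\epsilon\to0$. ∎

### 5.3. An identity for circular averages

Let $\mathcal E=\mathcal D\cap\{|Y|\le L_Ny\}$ and
$$\Psi_N(z)=e^{-y^2|z|^2/2}\,\mathsf E_{\rm B}\big[e^{yz\cdot Y}1_{\mathcal E}\big],\qquad z=(s,u)\in\mathbb R^2.$$
The average of $e^{yz\cdot Y}$ over $|z|=R$ is $\mathrm I_0(Ry|Y|)$, where the Bessel function $\mathrm I_0$ is increasing and $\mathrm I_0(v)\le e^v$. Integrate by parts against (13) and compare with a standard normal vector in $\mathbb R^2$. The boundary term is at most $2\exp(RL_Ny^2-L_N^2y^2/2)\to0$, and the Gaussian contribution beyond $L_Ny$ also vanishes. Hence
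$$\langle\Psi_N\rangle_R\to1\qquad\text{for every }R>0. \tag{16}$$

The restriction to $\mathcal E$ is harmless under the tilts we use. Suppose $(J,h)$ satisfies the first hypothesis of Lemma 5, with $h=ub$, $u$ bounded and $\|J\|_F=O(y)$. By (6) and (7),
$$\mathsf E_\nu Y_3^2\le C,\qquad \mathsf E_\nu Y_2^2\le Cy^2,\qquad \mathsf E_\nu|B\xi|^2\le C,\qquad \mathsf E_\nu|H|^2\le Cy^2.$$
By (5), $\operatorname{Var}_\nu Y_1\le C$. By (4), $|\mathsf E_\nu Y_1|=\frac12|\mathsf E_\nu\sum(B\xi)_i\psi'(H_i)|\le Cy$. So
$$\nu(\mathcal E)\to1. \tag{17}$$

### 5.4. Excluding large eigenvalues

Order the eigenvalues $\lambda_j$ of $M$ by decreasing modulus, with orthonormal eigenvectors $\mathbf w_j$. Assume that $\lambda_j\to\lambda_j^*$ for each $j$. Then $\sum\lambda_j^{*4}<\infty$.

Suppose $\lambda_1^*\ne0$. Let $R=2/|\lambda_1^*|$, and fix $(s,u)$ on the circle of radius $R$ with $s\lambda_1^*>1$. Choose $k$ such that $\lambda_k^*\ne0$ and $R|\lambda_{k+1}^*|$ is sufficiently small. For $j\le k$,
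$$\|\mathbf w_j\|_\infty\le\frac{\max_i\sqrt{\ell_i}}{|\lambda_j|}\to0,\qquad|\mathbf w_j^Tb|\le\frac{|b'|}{|\lambda_j|}=O(1).$$
Put
$$M_1=\sum_{j\le k}\lambda_j\mathbf w_j\mathbf w_j^T,\qquad J=s(M-M_1+\operatorname{diag}M_1),\qquad h=ub.$$
Since $\|\operatorname{diag}M_1\|_F\to0$, the bound $L$ in Lemma 5 can be taken independent of $k$ for large $N$. Our choice of $k$ then ensures $\|J\|\le c_L$.

We have $\|J-sM\|_F=O(1)$, $\operatorname{tr}J^2=2s^2y^2+O(1)$, and $h^TJh=su^2b^TMb+O(1)$. By (L) and (12), $\Theta(J,h)=O(1)$. Lemma 5 gives $\log\mathcal Z(J,h)=y^2R^2/2+O(1)$. Since $\sum_i|(M_1)_{ii}|=O(1)$, it follows that
$$\Psi_N(s,u)\ge c\,\mathsf E_\nu\Big[\exp\Big(\frac s2\sum_{j\le k}\lambda_j(\mathbf w_j^T\xi)^2\Big)1_{\mathcal E}\Big]. \tag{18}$$

Let $w$ be a fixed linear combination of $\mathbf w_1,\dots,\mathbf w_k$ with unit norm. Then $\|w\|_\infty\to0$, $|Jw|\to0$, and $w^T\mu=O(1)$ by (7). Also $\sum_i\mathsf E_\nu H_i^4\le C$ by (6) and (7), so $\sum w_i^2\mathsf E_\nu H_i^2\le C\|w\|_4^2\to0$. For $T=\sum w_i\psi'(H_i)$,
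$$\nabla_jT=(Jw)_j+\sum_iJ_{ij}w_i(\psi''(H_i)-1)+O(\|w\|_\infty\ell_j(J)).$$
Thus $\operatorname{Var}_\nu T\to0$ by (5). Now (4) shows that the characteristic function $\varphi$ of $w^T(\xi-\mu)$ satisfies $\varphi'(t)=-t\varphi(t)+o(1)$, locally uniformly in $t$.

So $(\mathbf w_j^T\xi)_{j\le k}$ is asymptotically normal under $\nu$, with bounded mean and identity covariance. Since $s\lambda_1^*>1$, Fatou's lemma, (17) and (18) give $\Psi_N(s,u)\to\infty$. This holds on an arc of positive length, which contradicts (16). Hence $\|M\|\to0$.

### 5.5. The limiting function

By Lemma 7, the second case of Lemma 5 now applies to $(sM,ub)$. With (17), it gives, locally uniformly in $(s,u)$,
$$\log\Psi_N=y^3\Theta(s,u)+\frac{s^4}8(\operatorname{tr}M^4-2|\ell|^2)-\frac{s^2u^2}2\sum b_i^2\ell_i+\sum\phi(ub_i,sub_i')+o(1).$$
Number the nodes so that $b_i^4+b_i'^2$ is nonincreasing in $i$. It is then at most $C/i$. We may assume that $b_i\to\beta_i$ and $b_i'\to\beta_i'$ for each $i$, and that
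$$\|b\|_4^4\to\beta_*+\sum\beta_i^4,\qquad|b'|^2\to\beta_*'+\sum\beta_i'^2,\qquad\sum b_i^2b_i'\to\pi_*+\sum\beta_i^2\beta_i',$$
$$y^3\Theta\to k_0s^3+k_1s^2u+k_2su^2+k_3u^3,\qquad\tfrac18(\operatorname{tr}M^4-2|\ell|^2)\to k_4,\qquad\sum b_i^2\ell_i\to\varrho .$$
Here $\beta_*,\beta_*',\varrho\ge0$, and $k_4\ge0$ by Lemma 7.

From now on $\gamma$, $\psi$ and $\phi$ refer to $p=r$. By (8), $\log\Psi_N$ converges locally uniformly to
$$\begin{aligned}F(s,u)={}&k_0s^3+k_1s^2u+k_2su^2+k_3u^3+k_4s^4+\tfrac12(\beta_*'-\varrho)s^2u^2\\&+\tfrac\gamma2\pi_*su^3+\tfrac{\gamma^2-2}{24}\beta_*u^4+\sum_i\phi(u\beta_i,su\beta_i').\end{aligned}$$
By (16),
$$\langle e^F\rangle_R=1\qquad\text{for every }R>0. \tag{19}$$

### 5.6. No exact compensation

Write
$$F(s,u)=F(0,u)+s\,l(u)+s^2\{k_1u+\tfrac12(\beta_*'-\varrho)u^2\}+k_0s^3+k_4s^4+\mathcal B(s,u),$$
where $l$ is continuous and
$$\mathcal B(s,u)=\sum_i\{\psi(u\beta_i+su\beta_i')-\psi(u\beta_i)-su\beta_i'\psi'(u\beta_i)\}\ge0 .$$
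For a fixed interval of values of $u$, the corresponding arcs make up a fraction at least $c/R$ of a large circle. So (19) has the following consequence.

**(∗)** There is no interval of values of $u$ on which $\max_\pm F(\pm s,u)\ge cs$ for all large $s$, uniformly in $u$.

We apply (∗) to the powers of $s$ in turn. It gives $k_4=0$ and then $k_0=0$. Taking $u$ small and of the same sign as $k_1$ gives $k_1=0$. Finally it gives $\beta_*'\le\varrho$.

Suppose that $\beta_*'<\varrho$. Then $\varrho>0$, so $|\ell|$ is bounded away from zero. Lemma 7 forces $\gamma=0$, and so $\psi=\log\cosh$. Since $\max\ell_i\to0$, Cauchy–Schwarz gives $\varrho\le C\sqrt{\beta_*}$, so $\beta_*>0$. For $\psi=\log\cosh$,
$$\phi(v,w)\le\min\{\tfrac12w^2,\ \tfrac12+|w|+|vw|\}.$$
Choose $i_0$ with $\sum_{i>i_0}\beta_i'^2\le(\varrho-\beta_*')/2$. Use the second bound for $i\le i_0$ and the first for $i>i_0$. This gives
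$$F\le C(1+|su|+|s|u^2+|u|^3)-\tfrac14(\varrho-\beta_*')s^2u^2-\tfrac1{12}\beta_*u^4\le C-c(s^2u^2+u^4).$$
By dominated convergence, $\langle e^F\rangle_R\to0$ as $R\to\infty$, contradicting (19). Hence $\beta_*'=\varrho$.

If some $\beta_i'\ne0$, strict convexity of $\psi$ gives $\mathcal B(s,u)\ge c|s|$ for $|s|\ge1$ and $u\in[1,2]$. This contradicts (∗). So all $\beta_i'$ vanish, $\mathcal B=0$, and $l(u)=k_2u^2+\frac\gamma2\pi_*u^3$. One more application of (∗) gives $l\equiv0$, and in particular $k_2=0$.

Thus $F$ depends on $u$ alone. As $u\to0$,
$$F=k_3u^3+\tfrac{\gamma^2-2}{24}\Big(\beta_*+\sum\beta_i^4\Big)u^4+O(|u|^5).$$
The coefficient of $R^4$ in (19) must vanish. Since $\gamma^2-2=\{r(1-r)\}^{-1}-6\ne0$, we obtain $\|b\|_4\to0$. Then $F=k_3u^3$, and (19) reads $\langle\cosh(k_3u^3)\rangle_R=1$. So $k_3=0$.

By Lemma 7, $|\ell|\to0$. Hence $\beta_*'=\varrho=0$, so $|b'|\to0$. Also $k_4=0$ now gives $\operatorname{tr}M^4\to0$. Finally, $k_0=k_1=k_2=k_3=0$ gives $y^3\kappa\to0$. Every term on the left of (12) tends to zero, which is the required contradiction. ∎
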